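\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{conv}[prop]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{frontmatter}

\title{Circulant matrices with orthogonal rows and a large diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a circulant matrix of order $n\geq2$ with orthogonal rows, having $d\geq0$ on the diagonal and $\pm1$ elsewhere. Turek and Goyeneche conjectured that $n=2d+2$. After the recent proof of the circulant Hadamard conjecture, the open case is that of odd $d\geq3$. We prove the conjecture whenever $d\geq\kappa n/(\log n)^{1/43}$, where $\kappa$ is an absolute constant. For all orders $n$ outside a set of density zero, we prove it whenever $d\geq n^{23/24}$. We also show that it holds if $n-1$ is a prime power or if some power of $C$ is a scalar matrix. The last result settles the corresponding problem for Hermitian matrices over the fourth roots of unity. The conjecture in full remains open.
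\end{abstract}

\end{frontmatter}

\section{Introduction}

The \emph{circulant matrix} with \emph{generator} $(c_0,c_1,\ldots,c_{n-1})$ is the matrix of order $n$ whose $(i,j)$ entry is $c_{(j-i)\bmod n}$. Turek and Goyeneche~\cite{TG} asked for all matrices $C$ with the following properties:
\begin{equation}\label{Conditions}
\left\{
\begin{array}{l}
\text{$C$ is circulant of order $n\geq2$, and $c_0=d\geq0$}\,;\\
c_1,\ldots,c_{n-1}\in\{1,-1\}\,;\\
CC^T=(d^2+n-1)I\,.
\end{array}
\right.
\end{equation}
The choice $d=0$ gives circulant conference matrices, and $d=1$ gives circulant Hadamard matrices. The generator $(\frac n2-1,-1,\ldots,-1)$ is a solution for every $n$. All solutions with $n=2d+2$ are listed in~\cite{TG}, and \cite[Conjecture~3.6]{TG} asserts that there are no others. We refer to this assertion as \emph{the conjecture}.

For $d=0$ the conjecture is a theorem of Stanton and Mullin~\cite{SM}. It is proved in~\cite{TG} when $d$ is not an odd integer, when $n-1$ is prime, when $C$ is symmetric, and when $n\leq50$. The case $d=1$ is the circulant Hadamard conjecture. Following partial results of Turyn~\cite{Tu}, Schmidt~\cite{Sch} and others, it was proved in a 2026 preprint of OpenAI~\cite{OAI}. Uzc\'ategui Contreras et al.~\cite{UGTV} considered Hermitian analogues with off-diagonal entries $\pm1,\pm\ii$. They obtained $n=2d+2$ there too, but for odd $d$ only conditionally on the conjecture.

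What remains is the case of odd $d\geq3$. The possible orders are then
\begin{equation}\label{n k}
n=k(2d+k)+1\,,\qquad k=1,3,5,\ldots,
\end{equation}
and one has to exclude $k\geq3$. The argument of~\cite{OAI} relies on the fact that for $d=1$ the scalar $CC^T$ equals the order $n$. For $d\geq3$ these two numbers may have no odd prime factor in common. As far as we know, there was no $k\geq3$ for which the number of solutions had been shown to be finite.

We prove that a matrix satisfying~\eqref{Conditions} has $n=2d+2$ in each of the following situations.
\begin{itemize}
\item $d\geq\kappa n/(\log n)^{1/43}$, where $\kappa$ is an effectively computable absolute constant (Theorem~\ref{Thm: large}). In particular, every $k\geq3$ admits only finitely many solutions.
\item $d\geq n^{23/24}$, and $n$ lies outside a fixed set of density zero (Theorem~\ref{Thm: almost all}).
\item Some power of $C$ is scalar, or $n-1$ is a prime power, or $n$ is divisible by a power of $2$ exceeding $\sqrt n$ (Theorem~\ref{Thm: arithmetic}).
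\end{itemize}
The last item contains the symmetric case and the case of prime $n-1$ from~\cite{TG}, and it makes the result of~\cite{UGTV} unconditional. No computer calculation is needed. We do not obtain the full conjecture.

Our main tool is a structure theorem for positive definite functions with values $0,\pm1$ off the origin, which applies to the symmetric part of $C$. It says that such a function is a sum of few characters of subgroups, up to an error of polynomial size. The quantitative idempotent theorem of Green and Sanders~\cite{GS} gives related decompositions in greater generality, but its bounds are not polynomial. Our proof starts from Bedert's method for Chowla's cosine problem~\cite{Be} and uses an inequality of Roth~\cite{Ro}. The subgroups play the role of the large cliques in Hoffman's theory of graphs with bounded least eigenvalue~\cite{Ho}; see Cao et al.~\cite{CKLY} for signed graphs and Jin et al.~\cite{JMTZ} for polynomial bounds in the unsigned case.

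Section~\ref{Preliminaries} fixes the notation, and Section~\ref{Section: arithmetic} treats the arithmetic criteria. The structure theorem is proved in Section~\ref{Section: structure}. We apply it to all orders in Section~\ref{Section: large} and to almost all orders in Section~\ref{Section: almost all}.

\section{Preliminaries}\label{Preliminaries}

We work with functions on $\Z_n=\Z/n\Z$. Convolution is denoted by $*$, pointwise multiplication by juxtaposition, and the indicator function of $\{0\}$ by $\delta$. The norms $\|\cdot\|_p$ refer to the counting measure. For a character $\chi$ of $\Z_n$ we put
$$
\hat f(\chi)=\sum_x f(x)\chi(x)\,,\qquad \tilde f(x)=f(-x)\,.
$$
If $m\mid n$, then $f_{[m]}$ is the function on $\Z_m$ obtained by summing $f$ over residue classes modulo $m$. This operation commutes with convolution and with $f\mapsto\tilde f$. We write $\zeta_m=\mathrm{e}^{2\pi\ii/m}$. Constants implied by $\ll$ and $O$ are absolute unless a subscript says otherwise.

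A function $f$ is \emph{positive definite} if $\hat f\geq0$. In this case $|f(x)|\leq f(0)$ for all $x$. Pointwise products of positive definite functions are positive definite. A real positive definite function is even and can be written as $f(x-y)=\langle u_x,u_y\rangle$ for some vectors $u_x$ in a Euclidean space.

We shall use the following result of Turek and Goyeneche.

\begin{prop}[{\cite[Proposition~3.1 and Theorem~3.5]{TG}}]\label{Prop. TG}
Let $C$ satisfy~\eqref{Conditions}. If $d$ is not an odd integer, then $n=2d+2$. If $d$ is odd, then $4\mid n$ and \eqref{n k} holds for some odd $k\geq1$.
\end{prop}

\begin{conv}
When $d$ is odd, $k$ denotes the integer from~\eqref{n k}, and we write $\ell=d+k$ and $n=2^\alpha v$ with $v$ odd. Thus $\ell$ is even, and
\begin{equation}\label{parameters}
\ell^2=d^2+n-1\,,\qquad n=2k\ell-(k^2-1)\,,\qquad k\ell<n\leq2k\ell\,.
\end{equation}
A solution of~\eqref{Conditions} with $n\neq2d+2$ is called \emph{exceptional}. By Proposition~\ref{Prop. TG}, this means that $d$ is odd and $k\geq3$.
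\end{conv}

Put $h(j)=c_j$. The eigenvalues of $C$ are the numbers $\hat h(\chi)$. For odd $d$, orthogonality of the rows reads $h*\tilde h=\ell^2\delta$, and we define
$$
X=\ell\delta-h\,,\qquad T=\tfrac12(X+\tilde X)\,.
$$
Then $X(0)=T(0)=k$, while $X(x)\in\{1,-1\}$ and $T(x)\in\{0,1,-1\}$ for $x\neq0$.

\begin{prop}\label{Prop. T}
If $C$ satisfies~\eqref{Conditions} with $d$ odd, then $X*\tilde X=2\ell T$. Consequently,
\begin{equation}\label{circle}
|\hat X(\chi)|^2=2\ell\,\hat T(\chi)\,,\qquad \operatorname{Re}\hat X(\chi)=\hat T(\chi)\,.
\end{equation}
In particular, $T$ is positive definite, and $\hat T(\chi)\in\{0,2\ell\}$ if $\chi$ is real.
\end{prop}

\begin{proof}
We have $X*\tilde X=2\ell^2\delta-\ell(h+\tilde h)=\ell(X+\tilde X)$. The rest follows by taking Fourier transforms.
\end{proof}

\section{Arithmetic restrictions on $n$ and $d$}\label{Section: arithmetic}

We begin with the prime $2$. The proof below is Turyn's descent~\cite{Tu}, in the form given for $d=1$ in~\cite{OAI}.

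\begin{prop}\label{Prop. two}
If $C$ satisfies~\eqref{Conditions} with $d$ odd, then
\begin{itemize}
\item[(i)] none of the four values of $X_{[4]}$ is zero;
\item[(ii)] $k\equiv\pm1\pmod{2^\alpha}$, and so $2^\alpha\leq k+1$ if $C$ is exceptional.
\end{itemize}
\end{prop}

\begin{proof}
Suppose that $f\colon\Z_{2^a}\to\Z$ has odd values and $f*\tilde f=L^2\delta$ with $4\mid L$. Then $a\geq1$. Only one prime ideal of $\Z[\zeta_{2^a}]$ lies above $2$, so $\sum_xf(x)\zeta_{2^a}^x$ is divisible by $4$. Expanding this number in the power basis gives $f(x)\equiv f(x+2^{a-1})\pmod4$. Hence $g=\frac12f_{[2^{a-1}]}$ again has odd values, and $g*\tilde g=(L/2)^2\delta$.

Let $2^\beta$ be the exact power of $2$ in $\ell$. Start from $h_{[2^\alpha]}$, which has odd values, and apply this step $\beta-1$ times. We arrive at $2^{\alpha-\beta+1}$ odd numbers whose squares have a sum congruent to $4$ modulo $8$. Therefore $\alpha=\beta+1$, and these numbers are the values of $2^{1-\beta}h_{[4]}$. Thus all values of $X_{[4]}$ are odd multiples of $2^{\beta-1}$, which proves~(i).

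Both $2k\ell$ and $n$ are odd multiples of $2^\alpha$. By~\eqref{parameters} we get $2^{\alpha+1}\mid k^2-1$, which proves~(ii).
\end{proof}

Next we need Ma's lemma, see~\cite[Chapter~VI, \S13]{BJL}. For a cyclic group it says the following. If a prime $p$ divides $n$, and $f\colon\Z_n\to\Z$ is such that $p^a$ divides $\hat f(\chi)$ for every $\chi$, then $f(x+\frac np)\equiv f(x)\pmod{p^a}$ for all $x$.

\begin{prop}\label{Prop. divisible}
If $C$ is exceptional, then no integer $q\geq3$ divides all eigenvalues of $C$ in $\Z[\zeta_n]$.
\end{prop}

\begin{proof}
Suppose that such a $q$ exists. We may assume that $q=4$ or that $q$ is an odd prime. Let $p$ be the prime dividing $q$. Fourier inversion gives $q\mid nh(1)$, so $p\mid n$. Let $P$ be the subgroup of order $p$. By Ma's lemma, $X$ is constant on every coset of $P$ other than $P$, and it takes a single value $\varepsilon=\pm1$ on $P\setminus\{0\}$. If $\chi$ is nontrivial on $P$, then $\hat X(\chi)=k-\varepsilon$. This is a real number strictly between $0$ and $2\ell$, contrary to~\eqref{circle}.
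\end{proof}

\begin{thm}\label{Thm: arithmetic}
A matrix $C$ satisfying~\eqref{Conditions} has $n=2d+2$ in each of the following cases:
\begin{itemize}
\item[(i)] $C^m$ is a scalar matrix for some $m\geq1$;
\item[(ii)] $n-1$ is a prime power;
\item[(iii)] $n$ is divisible by a power of $2$ greater than $\sqrt n$.
\end{itemize}
\end{thm}

\begin{proof}
Assume that $C$ is exceptional.

(i)\; Every eigenvalue is $\ell$ times a root of unity, and $\ell\geq4$. This contradicts Proposition~\ref{Prop. divisible}.

(ii)\; Let $n-1=k(2\ell-k)=p^j$. The prime $p$ is odd and divides both factors, so $p\mid\ell$. Since $p^j\equiv-1\pmod n$, complex conjugation fixes every prime ideal of $\Z[\zeta_n]$ above $p$. Each eigenvalue $\lambda$ satisfies $\lambda\bar\lambda=\ell^2$ and is therefore divisible by $p$. Again this contradicts Proposition~\ref{Prop. divisible}.

(iii)\; By Proposition~\ref{Prop. two} and~\eqref{n k} we have $2^\alpha\leq k+1\leq\sqrt n$.
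\end{proof}

Case (i) with $m=2$ is the theorem of~\cite{TG} on symmetric matrices. Taking $m=4$, we remove the restriction on $d$ from the result of~\cite{UGTV}.

\begin{corol}
Let $A$ be a Hermitian circulant matrix of order $n\geq2$ with orthogonal rows, diagonal entries $d\geq0$ and off-diagonal entries in $\{\pm1,\pm\ii\}$. Then $n=2d+2$.
\end{corol}

\begin{proof}
As in~\cite{UGTV}, write $A=A_1+\ii A_2$ with $A_1$ real symmetric and $A_2$ real skew-symmetric. Then $A_1^2-A_2^2=(d^2+n-1)I$ and $A_1A_2=A_2A_1=0$, so $C=A_1+A_2$ satisfies~\eqref{Conditions}. The matrix $C^4=(A_1^2-A_2^2)^2$ is scalar.
\end{proof}

\section{The symmetric part of a solution}\label{Section: structure}

In this section $T$ is any positive definite function on $\Z_n$ such that $T(0)=k\geq2$ is an integer and $T(x)\in\{0,1,-1\}$ for $x\neq0$. We denote its support by $\Sigma$, fix vectors $u_x$ with $\langle u_x,u_y\rangle=T(x-y)$, and put
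$$
K=2^{12}k^8\,,\qquad M=1000k^2K\,,\qquad E_t=\{x\in\Sigma:\ T(x+t)\neq T(x-t)\}\,.
$$
The first lemma adapts the central argument of Bedert~\cite{Be} to coefficients of both signs.

\begin{lem}\label{Lemma Et}
We have $|E_t|\leq K$ for every $t\in\Z_n$.
\end{lem}

\begin{proof}
Let $b(x)=T(x+t)-T(x-t)$. The Fourier transform of $2T\pm\ii b$ is $2(1\pm\operatorname{Im}\chi(t))\hat T(\chi)\geq0$. Hence both functions
$$
(2T\pm\ii b)^2(4T\pm\ii b)=R\pm\ii S\,,\qquad\text{where}\quad R=16T^3-8Tb^2\,,\quad S=20T^2b-b^3\,,
$$
are positive definite. It follows that $|\hat S|\leq\hat R$ and $|R|\leq R(0)=16k^3$. Outside $\Omega=\{0,t,-t\}$ we have $|T|\leq1$ and $|b|\leq2$, so $|R|\leq16$ there.

For a function $f=\sum_\chi f_\chi\chi$, put $f^\sharp=\sum_\chi|f_\chi|\chi$ and $\|f\|_A=\sum_\chi|f_\chi|$. Then $\|f^\sharp\|_2=\|f\|_2$ and $\|f^\sharp\|_\infty\leq\|f\|_A$. For any $f$ and $g$ we obtain
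\begin{align}
\Bigl|\sum_xS(x)f(x)g(x)\Bigr|
&\leq\sum_{\chi,\chi'}|f_\chi||g_{\chi'}|\hat R(\chi\chi')=\sum_xR(x)f^\sharp(x)g^\sharp(x)\nonumber\\
&\leq8\|f\|_2^2+8\|g\|_2^2+48k^3\|f\|_A\|g\|_A\,.\label{domination}
\end{align}
Take $f=Tb$ and $g=Tb^2$ outside $\Omega$, and $f=g=0$ on $\Omega$. The norm $\|\cdot\|_A$ is submultiplicative, and we have $\|T\|_A=k$, $\|b\|_A\leq2k$ and $\|1-1_\Omega\|_A\leq4$. Thus $\|f\|_A\leq8k^2$ and $\|g\|_A\leq16k^3$.

Both $f$ and $g$ are supported on $E_t\setminus\Omega$. On this set $Sfg-8f^2-8g^2$ equals $19-16$ if $|b|=1$ and $256-160$ if $|b|=2$. So~\eqref{domination} gives $3|E_t\setminus\Omega|\leq6144k^8$, and the lemma follows.
\end{proof}

\begin{lem}\label{Lemma progression}
Let $s\in\Z_n$ have order at least $24K$, and let $T(x+js)=\varepsilon\in\{1,-1\}$ for $0\leq j<24K$. Then $T\neq\varepsilon$ at fewer than $3K$ points of the coset $x+\langle s\rangle$.
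\end{lem}

\begin{proof}
Call an integer $j$ with $0\leq j<|\langle s\rangle|$ bad if $T(x+js)\neq\varepsilon$. Suppose that there are at least $3K$ bad integers, and let $j$ be one of the first $3K$. Since $j\geq24K$, at least $6K$ values $i\in\{1,\ldots,12K\}$ make both $j-i$ and $j-2i$ nonnegative and not bad. For each of them $x+(j-i)s\in E_{is}$. Counting the pairs $(j,i)$ by means of Lemma~\ref{Lemma Et}, we get $3K\cdot6K\leq12K\cdot K$, which is false.
\end{proof}

We call a subgroup $H$ a \emph{block} if $|H|\geq M$ and $T$ agrees with a real character $\psi$ of $H$ on at least $\frac9{10}$ of $H$. This character is unique, because two distinct real characters agree on just half of $H$. A block is \emph{maximal} if no larger block contains it. For a block $H$ we put
$$
\mu(y)=\frac1{|H|}\sum_{x\in H}\psi(x)T(y+x)\,,\qquad w_y=\frac1{|H|}\sum_{x\in H}\psi(x)u_{y+x}\,,
$$
so that $\langle w_y,w_{y'}\rangle=\langle u_y,w_{y'}\rangle=\mu(y-y')$.

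\begin{prop}\label{Prop. block}
Let $H$ be a block with character $\psi$, and let $\eta=0.06$.
\begin{itemize}
\item[(i)] We have $T\neq\psi$ at no more than $2K$ points of $H$, and $\sum_{x\in H}|T(x)-\psi(x)|\leq3K$.
\item[(ii)] We have $|\mu(y)-\psi(y)|\leq\eta$ for $y\in H$.
\item[(iii)] If $H$ is maximal, then every other coset of $H$ contains at most $12kK$ points of $\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
(i)\; Let $y\in H$ and $T(y)\neq\psi(y)$. The map $t\mapsto2t$ is at most two-to-one. So for at least $\frac7{10}|H|$ elements $t\in H$, the functions $T$ and $\psi$ agree at both $y-t$ and $y-2t$. For such $t$ we have $y-t\in E_t$, since $\psi(y-2t)=\psi(y)$. By Lemma~\ref{Lemma Et} there are at most $\frac{10}7K$ such points $y$. The sum is thus at most $k+\frac{20}7K\leq3K$.

(ii)\; For $y\in H$ we have $|\mu(y)-\psi(y)|\leq3K/M$ by (i).

(iii)\; Fix $y\in\Z_n$ and put $\varphi(x)=T(y+x)-\mu(y)\psi(x)$ for $x\in H$. Since $\varphi$ is orthogonal to $\psi$, the Cauchy--Schwarz inequality and (i) give
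$$
\|\varphi\|_2^4=\Bigl\langle u_{-y},\sum_{x\in H}\varphi(x)u_x\Bigr\rangle^2
\leq k\sum_{x,x'\in H}\varphi(x)\varphi(x')(T-\psi)(x-x')\leq3kK\|\varphi\|_2^2\,.
$$
Hence $\|\varphi\|_2^2\leq3kK$. Let $\Psi(y)$ be an integer nearest to $\mu(y)$. The numbers $\psi(x)T(y+x)$ are integers, so $|\mu(y)-\Psi(y)|\leq|\varphi(x)|$ for every $x\in H$. Therefore
$$
|\mu(y)-\Psi(y)|\leq\sqrt{3kK/M}\leq\eta\,,\qquad \sum_{x\in H}|T(y+x)-\Psi(y)\psi(x)|^2\leq12kK\,.
$$
From $\mu(y+x)=\mu(y)\psi(x)$ we get $\Psi(y+x)=\Psi(y)\psi(x)$ for $x\in H$. Thus $T=\Psi$ at all but at most $12kK$ points of each coset of $H$. In particular $\Psi$ takes only the values $0,\pm1$. Also $\Psi=\psi$ on $H$ by (ii).

If $\Psi(y)\neq0$, then $\|\Psi(y)w_y-w_0\|^2=2\mu(0)-2\Psi(y)\mu(y)\leq4\eta$. If also $\Psi(y')\neq0$, the triangle inequality gives $\|\Psi(y)w_y-\Psi(y')w_{y'}\|^2\leq16\eta$, whence
$$
\Psi(y)\Psi(y')\mu(y-y')\geq1-9\eta>\eta\,.
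$$
This forces $\Psi(y-y')=\Psi(y)\Psi(y')$. So the support of $\Psi$ is a subgroup containing $H$, and $\Psi$ is a character of it. This subgroup is a block, because $12kK\leq M/10$. If $H$ is maximal, then $\Psi$ vanishes outside $H$, and (iii) follows.
\end{proof}

\begin{prop}\label{Prop. maximal}
Let $H_1,\ldots,H_r$ be the maximal blocks. Then $|H_i\cap H_j|\leq14kK$ for $i\neq j$, and $r<2k$.
\end{prop}

\begin{proof}
Choose a coset of $H_i\cap H_j$ contained in $H_j\setminus H_i$. By Proposition~\ref{Prop. block}, it has at most $12kK$ points in $\Sigma$ and at most $2K$ points outside $\Sigma$. This proves the first claim.

Let $\mu_i$ and $z_i$ be the function $\mu$ and the vector $w_0$ belonging to $H_i$. We have $\langle u_0,z_i\rangle=\|z_i\|^2=\mu_i(0)\in[0.94,1.06]$. Moreover $|\mu_i|\leq1.06$ on $H_i$ and $|\mu_i|\leq12kK/M$ elsewhere. So for $i\neq j$,
$$
|\langle z_i,z_j\rangle|\leq\frac1{|H_j|}\sum_{y\in H_j}|\mu_i(y)|\leq\frac{12kK+1.06\cdot14kK}{M}\leq\frac{0.03}{k}\,.
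$$
If $r\geq2k$, then $z=z_1+\cdots+z_{2k}$ satisfies $(1.88k)^2\leq\langle u_0,z\rangle^2\leq k\|z\|^2\leq2.24k^2$, which is false.
\end{proof}

It remains to bound the part of $\Sigma$ that the blocks do not cover.

\begin{thm}\label{Thm: structure}
There are subgroups $H_1,\ldots,H_r$ of $\Z_n$, where $0\leq r<2k$, and real characters $\psi_i$ of $H_i$, extended by zero to $\Z_n$, such that
$$
|H_i\cap H_j|\ll k^9\quad(i\neq j)\,,\qquad \Bigl\|T-\sum_{i=1}^r\psi_i\Bigr\|_1\ll k^{21}\,.
$$
\end{thm}

\begin{proof}
Take the maximal blocks with their characters. Put $\Sigma_0=\Sigma\setminus(\{0\}\cup H_1\cup\cdots\cup H_r)$. By Propositions~\ref{Prop. block} and~\ref{Prop. maximal}, the norm in question is at most $k+|\Sigma_0|+r(3K+14rkK)$. So we have to show that $|\Sigma_0|\ll k^{21}$.

Let $\rho(t)$ be the number of $x\in\Sigma_0$ with $x+t\in\Sigma_0$. Following Roth~\cite{Ro}, we use the inequality
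\begin{equation}\label{Roth}
|\Sigma_0|^2=\Bigl\langle u_0,\sum_{x\in\Sigma_0}T(x)u_x\Bigr\rangle^2\leq k\sum_t|T(t)|\rho(t)\,.
\end{equation}
In the last sum, $t=0$ contributes $k|\Sigma_0|$. The nonzero elements of each $H_i$ contribute at most $12kK|\Sigma_0|$, by Proposition~\ref{Prop. block}(iii). A cyclic group has fewer than $2M^2$ elements of order below $2M$, so the elements of $\Sigma_0$ of such orders contribute at most $2M^2|\Sigma_0|$.

Now let $t$ have order at least $2M$, and let $x,x+t\in\Sigma_0$. We claim that $x+jt\in E_t$ for some $j\in\{1,\ldots,48K\}$. Otherwise induction gives $T(x+(j+1)t)=T(x+(j-1)t)\neq0$ for all these $j$. Put $H=\langle2t\rangle$, so that $|H|\geq M$. By Lemma~\ref{Lemma progression}, $T$ equals $T(x)$ at all but $3K$ points of $x+H$. Applying the Cauchy--Schwarz inequality to $\sum_{y\in H}u_y$ and $\sum_{y\in H}u_{x+y}$, we get
$$
\sum_{y\in H}T(y)\geq\Bigl|\sum_{y\in H}T(x+y)\Bigr|\geq|H|-6K-k\,.
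$$
Hence $T=1$ at no fewer than $|H|-6K-2k\geq\frac9{10}|H|$ points of $H$. So $H$ is a block, and it lies in some $H_i$. The coset $x+H_i\neq H_i$ then contains at least $M-3K>12kK$ points of $\Sigma$, contrary to Proposition~\ref{Prop. block}(iii).

The claim and Lemma~\ref{Lemma Et} give $\rho(t)\leq48K^2$ for every $t$ of order at least $2M$. Thus the remaining elements of $\Sigma_0$ contribute at most $48K^2|\Sigma_0|$. Inequality~\eqref{Roth} now yields
$$
|\Sigma_0|\leq k\,(k+24k^2K+2M^2+48K^2)\ll k^{21}\,.\qedhere
$$
\end{proof}

\section{Matrices $C$ with a large diagonal}\label{Section: large}

Let $C$ be exceptional, and let $X$ and $T$ be as in Section~\ref{Preliminaries}. Theorem~\ref{Thm: structure} allows us to write
\begin{equation}\label{decomposition}
T=\psi_1+\cdots+\psi_r+T_0\,,\qquad \|T_0\|_1\leq B\,,
\end{equation}
where $B$ is an integer with $k\leq B\ll k^{21}$. Note that $\hat\psi_i(\chi)$ equals $|H_i|$ if $\chi$ restricts to $\psi_i$ on $H_i$, and equals $0$ otherwise.

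\begin{lem}\label{Lemma large value}
Let $Q\geq1$ and $\hat T(\chi)\geq\max\{2B,\ell/Q\}$. Then $n$ has a divisor $j\neq k$ such that $|\hat T(\chi)-n/j|\ll k^{21}Q$.
\end{lem}

\begin{proof}
Consider the subgroups $H_i$ on which $\chi=\psi_i$. Their orders add up to at least $\hat T(\chi)-B\geq\ell/(2Q)$. Let $H_1$ be the largest of them, and let $j$ be its index. Then $n/j\geq\ell/(4kQ)$, so $j\leq8k^2Q$. Each of the others has order at most $j|H_i\cap H_1|\ll k^{11}Q$. The estimate now follows from~\eqref{decomposition}. Finally, $j\neq k$, because $n\equiv1\pmod k$ and $k\geq3$.
\end{proof}

\begin{prop}\label{Prop. real}
There is an absolute constant $\kappa_1$ such that $n\geq\kappa_1k^{23}$ implies $\hat T(\chi)=\hat X(\chi)=0$ for both real characters $\chi$ of $\Z_n$.
\end{prop}

\begin{proof}
Otherwise $\hat T(\chi)=2\ell\geq n/k$ by Proposition~\ref{Prop. T}. If $\kappa_1$ is large, Lemma~\ref{Lemma large value} applies with $Q=1$. Since $|2\ell-n/k|<k$, it gives
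$$
\frac n{k(k+1)}\leq\Bigl|\frac nk-\frac nj\Bigr|\ll k^{21}\,,
$$
which is impossible for large $\kappa_1$.
\end{proof}

We can now remove the large subgroups by passing to the odd part $v$ of $n$.

\begin{prop}\label{Prop. YU}
If $n\geq\kappa_1k^{23}$, then there are functions $Y,U\colon\Z_v\to\Z$ such that
\begin{equation}\label{YU}
Y+\tilde Y=2U\,,\quad Y*\tilde Y=2\ell U\,,\quad \|Y\|_\infty\leq2k\,,\quad \|U\|_1\leq2B\,,\quad U(0)\geq1\,.
\end{equation}
\end{prop}

\begin{proof}
For a real character $\chi$ of $\Z_n$, put $Y=(\chi X)_{[v]}$ and $U=(\chi T)_{[v]}$. The two identities are inherited from $X$ and $T$. By Proposition~\ref{Prop. two} we have $\|Y\|_\infty\leq k+2^\alpha-1\leq2k$.

If the real character $\chi\psi_i$ of $H_i$ is nontrivial, then it is nontrivial on the Sylow $2$-subgroup $H_i\cap v\Z_n$, and so $(\chi\psi_i)_{[v]}=0$. The orders of the remaining subgroups $H_i$ add up to $\hat T(\chi)-\hat T_0(\chi)$, which is at most $B$ by Proposition~\ref{Prop. real}. Hence $\|U\|_1\leq2B$.

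The values $U(0)$ for the two choices of $\chi$ have the sum $2\sum_{x\in2v\Z_n}T(x)\geq2(k-2^{\alpha-1}+1)>0$. So one of the choices gives $U(0)\geq1$.
\end{proof}

The next step is modelled on Hall's multiplier theorem for difference sets~\cite{Ha}. Since $\|U\|_1$ is small, even prime powers that are tiny compared with $n$ give multipliers. Their product is close to $\ell$, and \eqref{parameters} identifies it modulo a large divisor of $n$ with a fraction of small height.

\begin{prop}\label{Prop. multiplier}
If $Y$ and $U$ satisfy~\eqref{YU}, then the support of $U$ lies in a subgroup of $\Z_v$ whose order $W$ satisfies $\log W\ll kB^2$.
\end{prop}

\begin{proof}
Let $q$ be a prime and $q^a$ the exact power of $q$ in $\ell$. Call $q^a$ \emph{large} if $q^a>16kB\gcd(q^a,v)$. Let $\lambda_q\in\Z_v^\times$ be congruent to $1$ modulo the $q$-part of $v$ and to $q$ modulo the complementary factor. We first show that $U$ is invariant under multiplication by $\lambda_q$ if $q^a$ is large.

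The automorphism $\sigma\colon\zeta_v\mapsto\zeta_v^{\lambda_q}$ fixes every prime ideal of $\Z[\zeta_v]$ above $q$. Put $Y'(x)=Y(\lambda_q^{-1}x)$ and $U'(x)=U(\lambda_q^{-1}x)$. Their Fourier transforms are $\sigma\hat Y$ and $\sigma\hat U$. Consider
$$
Z=Y'*\tilde Y-Y*\widetilde{Y'}=2\,(Y'*U-Y*U')\,.
$$
The second expression shows that $\|Z\|_\infty\leq16kB$. For every $y=\hat Y(\chi)$, the number $y\bar y$ is divisible by $q^a$. Hence so are $\sigma(y)\bar y$ and its complex conjugate, and therefore $q^a\mid\hat Z(\chi)$. By Fourier inversion, $q^a\mid vZ(x)$ for all $x$. Since $q^a$ is large, $Z=0$.

Thus $\sigma(\hat Y)\hat U=\hat Y\sigma(\hat U)$. Taking squared moduli and using $|\hat Y|^2=2\ell\hat U$, we get $\sigma(\hat U)\hat U^2=\hat U\sigma(\hat U)^2$. As $\hat U$ and $\sigma\hat U$ vanish at the same characters, it follows that $U'=U$.

Write $\ell=\ell_0\ell_1$, where $\ell_1$ is the product of the large prime powers. By~\eqref{parameters}, $\gcd(\ell,v)$ divides $k^2-1$. The number $\ell_0/\gcd(\ell_0,v)$ divides $\operatorname{lcm}(1,\ldots,16kB)$, so Chebyshev's estimate gives $\log\ell_0\ll kB$.

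Write $v=v_0v_1$, where $v_0$ is the largest divisor of $v$ coprime to $\ell_1$. A large $q^a$ does not divide $v$. Hence $v_1\mid\gcd(\ell,v)$, and $v_1<k^2$. The function $U$ is invariant under $\lambda=\prod\lambda_q^a$, where the product is taken over the large $q^a$. Since $\lambda\equiv\ell_1\pmod{v_0}$, equation~\eqref{parameters} gives
$$
2k\ell_0\lambda\equiv k^2-1\pmod{v_0}\,.
$$
The support of $U$ is a union of orbits of $\lambda$, of total length at most $2B$. The order of an element in an orbit of length $j$ divides $\gcd(\lambda^j-1,v)$, and therefore it divides
$$
v_1\bigl((k^2-1)^j-(2k\ell_0)^j\bigr)\,.
$$
This integer is nonzero, because $k\nmid k^2-1$. Multiplying over the orbits, we see that the support generates a subgroup of order $W\leq k^2(k^2\ell_0)^{2B}$.
\end{proof}

To finish, we show that some value of $\hat Y$ is large and yet lies in a small cyclotomic field. The conflict between these two properties is also the basis of Schmidt's field descent~\cite{Sch}.

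\begin{prop}\label{Prop. descent}
If $Y$ and $U$ satisfy~\eqref{YU} and $U$ is supported in the subgroup of order $W$, then $n^{1/4}\ll k^3B^2W^2$.
\end{prop}

\begin{proof}
The mean of $\hat U$ is $U(0)\geq1$. So there is a character $\chi(x)=\zeta_v^{ax}$ with $\tau=\hat U(\chi)\geq1$. The number $\tau$ lies in $F=\Q(\zeta_W)$ and depends only on $a$ modulo $W$. Every unit modulo a divisor of $v$ lifts to a unit modulo $v$, so we may assume that $\gcd(a,v)=\gcd(a,W)$. Then $\chi$ takes each value at most $W$ times. For $y=\hat Y(\chi)$ we have
\begin{equation}\label{y}
|y|^2=2\ell\tau\geq n/k\,,\qquad (y-\tau)^2=\tau(\tau-2\ell)\,.
\end{equation}

Thus $F(y)$ is an extension of $F$ of degree at most $2$ inside $\Q(\zeta_v)$. Since $v$ is odd, the Galois group of $\Q(\zeta_v)$ over $F$ is the product of a group of odd order and of the cyclic groups $\Z_{p^e}^\times$, where $p^e\,\|\,v$ and $p\nmid W$. Hence $F(y)=F(\sqrt{\pm D})$, where $D$ is a squarefree divisor of $v$ coprime to $W$ and $\pm D\equiv1\pmod4$. In particular, $y\in\Q(\zeta_V)$ for $V=WD$.

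We claim that $D\ll kB^2$. If $D>1$, then $\tau(\tau-2\ell)=\pm D\gamma^2$ for some nonzero $\gamma\in F$. The primes dividing $D$ are unramified in $F$. So the algebraic integer $\tau(\tau-2\ell)$ has odd valuation at each prime ideal above them, and it is divisible by $D$. Since $D\mid n$, multiplication by $k$ and~\eqref{parameters} show that $D$ divides
$$
\theta=\tau\,(k\tau-k^2+1)\,.
$$
We have $\theta\neq0$, because $k-1/k$ is not an algebraic integer. Hence some conjugate of $\theta$ has modulus at least $D$. All conjugates of $\tau$ have modulus at most $2B$, and the claim follows.

For a $v$th root of unity $\xi$, let $m(\xi)$ be the mean of $\xi^\lambda$ over all $\lambda\in\Z_v^\times$ with $\lambda\equiv1\pmod V$. Since $y\in\Q(\zeta_V)$, we have
$$
|y|=\Bigl|\sum_xY(x)\,m(\chi(x))\Bigr|\leq2kW\sum_{\xi^v=1}|m(\xi)|\,.
$$
By the Chinese remainder theorem, the last sum is a product of factors indexed by the primes $p\mid v$, in which $\xi$ has $p$-power order.
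\begin{itemize}
\item If $p^f\,\|\,V$ with $f\geq1$, then $m(\xi)=\xi$ for $\xi^{p^f}=1$ and $m(\xi)=0$ otherwise. The factor is $p^f$.
\item If $p\nmid V$, then $m(1)=1$, $m(\xi)=-1/(p-1)$ for $\xi$ of order $p$, and $m(\xi)=0$ otherwise. The factor is $2$.
\end{itemize}
So the sum is at most $2^{\omega(v)}V$, where $\omega(v)$ is the number of prime divisors of $v$. Using $2^{\omega(v)}\ll n^{1/4}$ and~\eqref{y}, we get $\sqrt{n/k}\ll k^2B^2W^2n^{1/4}$.
\end{proof}

\begin{thm}\label{Thm: large}
Every exceptional matrix satisfies $\log n\ll k^{43}$. Consequently, there is an effectively computable absolute constant $\kappa$ such that a matrix satisfying~\eqref{Conditions} with
$$
d\geq\frac{\kappa n}{(\log n)^{1/43}}
$$
has $n=2d+2$.
\end{thm}

\begin{proof}
If $n<\kappa_1k^{23}$, the bound is clear. Otherwise Propositions~\ref{Prop. YU}, \ref{Prop. multiplier} and~\ref{Prop. descent} give $\log n\ll kB^2\ll k^{43}$, and all constants involved are effective. The second statement follows because $d<n/(2k)$ by~\eqref{n k}.
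\end{proof}

\section{Almost all orders}\label{Section: almost all}

The bounds in Theorem~\ref{Thm: structure} are polynomial in $k$, so they remain useful when $k$ is a small power of $n$. In that range a character of order $4$ leads to a Diophantine condition that few orders satisfy. We shall use a standard estimate for conics, see~\cite[Lemma~3.5]{VW}: if $a,b,c$ are nonzero integers, then $ax^2+by^2=c$ has $O_\epsilon((|abc|P)^\epsilon)$ integer solutions with $|x|,|y|\leq P$.

\begin{thm}\label{Thm: almost all}
For all but $O(N/(\log N)^{1/44})$ orders $n\leq N$, every matrix satisfying~\eqref{Conditions} with $d\geq n^{23/24}$ has $n=2d+2$.
\end{thm}

\begin{proof}
By dyadic summation, it suffices to count, for large $N$, the orders $n\in(N,2N]$ of exceptional matrices with $d\geq n^{23/24}$. For such a matrix, Theorem~\ref{Thm: large} and the inequality $d<n/(2k)$ give
\begin{equation}\label{k range}
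(\log N)^{1/43}\ll k\leq N^{1/24}\,.
\end{equation}
Proposition~\ref{Prop. real} applies, so the values of $X_{[4]}$ have the form $(x_0,x_1,-x_0,-x_1)$. They are nonzero by Proposition~\ref{Prop. two}. For $\chi(x)=\ii^x$ we thus have $\hat X(\chi)=\tau+\ii\beta$ with nonzero integers $\tau=\hat T(\chi)$ and $\beta$. By~\eqref{circle},
\begin{equation}\label{Pythagoras}
\beta^2=\tau(2\ell-\tau)\,,\qquad 0<\tau<2\ell\,.
\end{equation}
Put $Q=(\log N)^6$.

Suppose first that $\tau<\ell/Q$. By~\eqref{Pythagoras}, there are positive integers $g,a,b$ with $\tau=ga^2$ and $2\ell-\tau=gb^2$. They satisfy $a\leq b/\sqrt Q$ and $kgb^2<2k\ell<4N$. The quadruple $(k,g,a,b)$ determines $n$, and the number of such quadruples is at most
$$
\sum_{k,g\leq4N}\frac{4N}{kg\sqrt Q}\ll\frac N{\log N}\,.
$$

Now let $\tau\geq\ell/Q$. Since $\ell>N/(2k)$, the bound~\eqref{k range} shows that $k^{21}Q=o(\tau)$. Lemma~\ref{Lemma large value} gives
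$$
\tau=\frac nj+e\,,\qquad j\mid n\,,\quad j\neq k\,,\quad |e|\ll k^{21}Q\,.
$$
Here $n/j=(1+o(1))\tau$, so $k\ll j\ll kQ$. Put $f=k^2-1-je$. Then $2k\ell=j\tau+f$ by~\eqref{parameters}, and \eqref{Pythagoras} becomes $k\beta^2=\tau((j-k)\tau+f)$, that is,
\begin{equation}\label{conic}
\bigl(2(j-k)\tau+f\bigr)^2-4k(j-k)\beta^2=f^2\,.
\end{equation}
There are two possibilities.
\begin{itemize}
\item Let $f\neq0$. The number of triples $(k,j,e)$ is $O(N^{23/24}Q^2)$. All quantities in~\eqref{conic} are bounded by a fixed power of $N$. So each triple allows $O_\epsilon(N^\epsilon)$ values of $\tau$, and hence of $n=j(\tau-e)$. The total is $O_\epsilon(N^{23/24+2\epsilon})$.
\item Let $f=0$. Then $j\mid k^2-1$, which by the divisor bound leaves $O(k^{1/44})$ values of $j$ for each $k$. The congruences $n\equiv0\pmod j$ and $n\equiv1\pmod k$ fix $n$ modulo $jk$, and $k^2\ll jk<k^3\leq N$. By~\eqref{k range}, the total is
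$$
\ll\sum_{k\gg(\log N)^{1/43}}\frac{N}{k^{2-1/44}}\ll\frac N{(\log N)^{1/44}}\,.
$$
\end{itemize}
Adding the three contributions completes the proof.
\end{proof}

\begin{rem}
If $4\mid n$, then every divisor $k$ of $n-1$ with $1<k<\sqrt{n-1}$ gives an odd $d$ satisfying~\eqref{n k}. For almost every multiple $n$ of $4$, the number $n-1$ has a prime factor below $\log\log n$. For almost all multiples of $4$, therefore, the ranges in Theorems~\ref{Thm: large} and~\ref{Thm: almost all} contain pairs $(n,d)$ with $n\neq2d+2$ that Proposition~\ref{Prop. TG} allows.
\end{rem}

\begin{rem}
By~\cite{TG}, \cite{OAI} and Theorem~\ref{Thm: large}, a counterexample to the conjecture must have an odd diagonal with $3\leq d<\kappa n/(\log n)^{1/43}$. For almost all $n$ it must also have $d<n^{23/24}$. When $d$ is fixed, $k$ is close to $\sqrt n$, and Theorem~\ref{Thm: structure} carries no information. In particular, the case $d=3$ remains open.
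\end{rem}

\end{document}
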